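\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ph}{\varphi}
\newcommand{\dett}{\operatorname{det}_2}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}.}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\head{Wiener-Hopf determinants with a Fisher-Hartwig singularity:\\ a proof by smoothing}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Basor and Widom showed that the Wiener-Hopf determinant with a pure Fisher-Hartwig symbol has the same asymptotics as the corresponding Toeplitz determinant. We give a short and elementary proof. A Toeplitz matrix involves only finitely many Fourier coefficients, so a singular symbol can be replaced by a smooth nonvanishing one without changing the matrix. The Borodin-Okounkov identity then applies directly, and what remains is to estimate Fourier coefficients. The proof requires only that the symbol be locally integrable, and it gives an error term.
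\end{abstract}

\head{I. Introduction}

Let $T_n(a)=(a_{j-k})_{j,k=0}^{n-1}$ be the Toeplitz matrix formed from the Fourier coefficients of a function $a$ on the unit circle, and let $D_n(a)$ be its determinant. If $\ell$ is smooth then, by the strong Szeg\H{o} theorem,
\[
D_n(e^\ell)\sim e^{Q(\ell)},\qquad Q(\ell)=n\ell_0+\sum_{k=1}^\infty k\,\ell_k\,\ell_{-k}.
\]

A singularity of the kind considered by Fisher and Hartwig \cite{FH} contributes a power of $n$ as well. (The history is told in \cite{DIK}.) The model for it is
\[
\ph(z)=(1-z)^\al(1-z^{-1})^\be,\qquad \Re(\al+\be)>-1,
\]
with principal branches. B\"ottcher and Silbermann \cite{BS} found, with $G$ the Barnes function, that
\[
D_n(\ph)=C(\al,\be)\,\frac{G(1+n)\,G(1+n+\al+\be)}{G(1+n+\al)\,G(1+n+\be)},\qquad
C(\al,\be)=\frac{G(1+\al)\,G(1+\be)}{G(1+\al+\be)}.
\]
Elementary derivations are in \cite{BoW}. The asymptotics of $G$ give
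\begin{equation}\label{pure}
\lim_{n\to\infty}n^{-\al\be}D_n(\ph)=C(\al,\be),
\end{equation}
and this constant vanishes only if $\al$ or $\be$ is a negative integer.

On the real line the counterpart of $\ph$ is
\[
\sigma(\xi)=\left(\frac{\xi}{\xi-i}\right)^{\al}\left(\frac{\xi}{\xi+i}\right)^{\be},
\]
again with principal branches. Let $W_R(\sigma)-I$ be the operator on $L^2(0,R)$ with kernel
\[
\frac1{2\pi}\int_{-\infty}^\infty(\sigma(\xi)-1)\,e^{-i(x-y)\xi}\,d\xi .
\]
Since $\sigma-1\in L^1+L^2$ this operator is Hilbert-Schmidt, and one works with the regularized determinant $\dett(I+K)=\det\big((I+K)e^{-K}\big)$. The normalizing constants are
\[
G_2(\sigma)=\exp\left(\frac1{2\pi}\int_{-\infty}^\infty(\log\sigma-\sigma+1)\,d\xi\right),\qquad
G_2(\ph)=\exp\big((\log\ph)_0-\ph_0+1\big).
\]

No general product formula is known for these determinants. The case of jumps, $\al+\be=0$, was treated by discretization in \cite{BW1,BSW}. Basor and Widom \cite{BW} then proved that if $|\Re(\al\pm\be)|<1$,
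\begin{equation}\label{main}
\dett W_R(\sigma)/G_2(\sigma)^R\sim\dett T_n(\ph)/G_2(\ph)^n\qquad\text{as }R\sim2n\to\infty.
\end{equation}
They moved the singularities off the line and the circle, applied the Borodin-Okounkov identity and its continuous analogue, and moved the singularities back. The last step produces noncompact operators, which have to be inverted, and an analytic continuation is needed to reach all $\al$ and $\be$. Kozlowski \cite{K} later used Riemann-Hilbert analysis to treat several singularities. His theorem on $\dett$ assumes $|\Re(\al-\be)|<1$ and $\Re(\al+\be)>-1/2$ at each of them.

We shall prove the following.

\stmt{Theorem} If $\Re(\al+\be)>-1$ then, as $R\to\infty$,
\[
\dett W_R(\sigma)/G_2(\sigma)^R=(R/2)^{\al\be}\,\big(C(\al,\be)+O(R^{-1})\big).
\]
Consequently (\ref{main}) holds when neither $\al$ nor $\be$ is a negative integer, and in particular when $|\Re(\al\pm\be)|<1$.

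\medskip
The proof runs as follows. Put
\[
\ph_r(z)=(1-rz)^\al(1-rz^{-1})^\be,\qquad 0\le r<1.
\]
The Wiener-Hopf determinant is the limit of $D_n(\ph/\ph_r)$ with $n(1-r)=R$ fixed (Section II), so it is enough to compare $D_n(\ph/\ph_r)$ with $D_n(\ph)$. We replace both symbols by smooth nonvanishing ones having {\it exactly the same} $n\times n$ matrices (Section III). The Borodin-Okounkov identity applies to these, and its two Fredholm determinants differ by $O(1/R)$ (Section IV). Since the smoothing changes nothing it never has to be undone. No operator is inverted, there is no continuation in $\al$ and $\be$, and the continuous form of the identity is not needed. We quote only the identity itself, formula (\ref{pure}), and the continuity of operator determinants.

Bringing the Borodin-Okounkov identity to this problem is the idea of \cite{BW}, and discretization was used in \cite{BW1,BSW}. Replacing a symbol by a simpler one with the same initial Fourier coefficients is a device going back to Szeg\H{o} \cite{Sz}. For fixed $r$ the comparison of $D_n(\ph/\ph_r)$ with $D_n(\ph)$ is, apart from its error term, a case of the localization theorem of Ehrhardt and Silbermann \cite{ES}. What we need, and prove by smoothing, is uniformity in $r$.

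When $\al=\be$ the ordinary determinant exists, and the corollary of \cite{BW} extends in the same way.

\stmt{Corollary} If $\al=\be$ and $\Re\al>-1/2$ then $\det W_R(\sigma)\sim e^{-R\al}D_n(\ph)$ as $R\sim2n\to\infty$.

\head{II. Reduction to Toeplitz determinants}

\stmt{Lemma 1} Fix $R>0$ and let $r=1-R/n$. Then
\[
\lim_{n\to\infty}D_n(\ph/\ph_r)=\dett W_R(\sigma)/G_2(\sigma)^R.
\]

\stmt{Proof} Let $n>R$, $h=R/n$ and $a=\ph/\ph_r$. Define $s_n(\xi)=a(e^{-ih\xi})$ for $|\xi|\le\pi/h$, and $s_n(\xi)=1$ elsewhere. For $z=e^{-ih\xi}$ we have
\[
\frac{1-rz}{1-z}=1-\frac h2-\frac{ih}2\cot\frac{h\xi}2\ \longrightarrow\ \frac{\xi-i}{\xi}.
\]
This formula and its conjugate show that $\log s_n\to\log\sigma$ pointwise and that, uniformly in $n$,
\begin{equation}\label{dom}
\log s_n(\xi)=\begin{cases}(\al+\be)\log|\xi|+O(1),&|\xi|\le1,\\ O(1/|\xi|),&|\xi|\ge1.\end{cases}
\end{equation}

Write $[x]=h\lfloor x/h\rfloor$, and let $A_n$ be the operator on $L^2(0,R)$ with kernel
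\[
\frac1{2\pi}\int_{-\infty}^\infty(s_n(\xi)-1)\,e^{-i([x]-[y])\xi}\,d\xi.
\]
It acts as the transpose of $T_n(a)-I$ on the step functions of mesh $h$, and as zero on their orthogonal complement. Split the integral at $|\xi|=M\ge1$. By (\ref{dom}) and dominated convergence, the part with $|\xi|\le M$ converges boundedly to the corresponding part of the kernel of $W_R(\sigma)-I$. By Parseval's identity, the other part has squared Hilbert-Schmidt norm at most
\[
\frac R{2\pi}\int_{|\xi|>M}|s_n-1|^2\,d\xi=O(1/M),
\]
and likewise for $\sigma$. Thus $A_n\to W_R(\sigma)-I$ in Hilbert-Schmidt norm. Since $\dett$ is continuous in this norm \cite[Chap.~9]{S}, we have $\dett T_n(a)\to\dett W_R(\sigma)$.

Finally, $(\log a)_0=0$, so
\[
\dett T_n(a)=D_n(a)\,e^{-n(a_0-1)}=D_n(a)\exp\left(\frac R{2\pi}\int_{-\infty}^\infty(\log s_n-s_n+1)\,d\xi\right).
\]
The last factor tends to $G_2(\sigma)^R$, again by (\ref{dom}) and dominated convergence. \done

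\head{III. Smoothing the symbols}

From now on $n$ and $r\in[0,1)$ vary freely, subject to
\[
R=n(1-r)\ge1.
\]
All implied constants are independent of $n$ and $r$. We write $z=e^{i\theta}$ with $|\theta|\le\pi$, and use the variable
\[
w=1+n(1-z).
\]
Then $\Re w\ge1$, $\ |w|\asymp1+n|\theta|$, and $\int|w|^{-2}\,d\theta=O(1/n)$.

To keep track of derivatives we borrow the symbol classes of pseudodifferential analysis. A smooth function $f$ on the circle, depending on $n$ and $r$, is said to belong to $S^m$ if for each $j\ge0$
\[
w^j\,\frac{d^jf}{dw^j}=O(|w|^m),\qquad\text{or equivalently}\qquad
\left(\frac1n\frac d{d\theta}\right)^{j}f=O(|w|^{m-j}).
\]
The two forms agree because $d/dw=(i/nz)\,d/d\theta$ and $|w|\le3n$. We write $f\in cS^m$ for $f/c\in S^m$, and denote by $S^\infty$ and $S^{-\infty}$ the union and the intersection of the $S^m$.

The classes are invariant under $z\to z^{-1}$, and $S^mS^{m'}\subset S^{m+m'}$. If $f\in cS^m$ with $m\le0$ and $0<c\le1$, then by the chain rule $e^f-1\in cS^m$, and also $\log(1+f)\in cS^m$ provided $|f|\le1/2$. We set
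\[
f^+=\sum_{k\ge0}f_kz^k,\qquad f^-=\sum_{k<0}f_kz^k.
\]

\stmt{Lemma 2} (a) If $f\in S^\infty$ then $f_k=O(n/k^2)$ for $|k|\ge n$.

\noindent(b) If $f\in S^{-1}$ then $\sum|f_k|=O(1)$ and $f^\pm\in S^0$.

\noindent(c) Let $u=(1-rz)/(1-r)$. For each fixed complex $s$, both $u^s-1$ and $\bar u^s-1$ belong to $R^{-1}S^\infty$.

\stmt{Proof} (a) Suppose $f\in S^m$ and integrate by parts $j\ge\max(2,m+2)$ times. This gives $|k/n|^j|f_k|=O(\int|w|^{-2}d\theta)=O(1/n)$.

(b) By Parseval's identity $\sum(1+k^2/n^2)|f_k|^2=O(1/n)$, while $\sum(1+k^2/n^2)^{-1}=O(n)$. Hence $\sum|f_k|=O(1)$ by the Schwarz inequality, and so $f^\pm=O(1)$. The operator $w^jd^j/dw^j$ maps $S^{-1}$ into itself. It commutes with $f\mapsto f^\pm$, since it takes nonnegative powers of $z$ to polynomials and negative powers to combinations of negative powers. Therefore $w^jd^jf^\pm/dw^j=O(1)$ for every $j$.

(c) We have $u=1+r(w-1)/R$, so $\Re u\ge1$, $\ |u|\le2|w|$ and $|u-1|\le|w|/R$. Hence $u^s-1=O(|w|^{|s|+1}/R)$. For $j\ge1$,
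\[
w^j\,\frac{d^ju^s}{dw^j}=s(s-1)\cdots(s-j+1)\left(\frac{rw}{Ru}\right)^{j}u^s,
\]
and this obeys the same bound because $|rw/Ru|\le\min(2,\,|w|/R)$. Replacing $z$ by $z^{-1}$ gives the statement for $\bar u$. \done

It is convenient to normalize $1/\ph_r$ to have the value 1 at the singularity, so we set
\[
\psi=\ph_r(1)/\ph_r=u^{-\al}\,\bar u^{-\be}.
\]
By Lemma 2(c), $\psi^{\pm1}-1\in R^{-1}S^\infty$. The next lemma is the main step.

\stmt{Lemma 3} If $R$ is large enough there are smooth functions $\ell$ and $\delta$ such that
\[
T_n(\ph)=T_n(e^\ell),\qquad T_n(\ph\psi)=T_n(\psi\,e^{\ell+\delta}),
\]
and

\noindent(i) $\ell_k=(\log\ph)_k+O(1/n)$, uniformly in $k$;

\noindent(ii) $\ell=\al\log(w/n)+\be\log(\bar w/n)+g$ with $g\in S^{-1}$;

\noindent(iii) $\delta\in R^{-1}S^{-\infty}$.

\stmt{Proof} We cut off the singularity on a very short arc, and then restore the Fourier coefficients by a correction too small to create zeros.

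Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$, and let
\[
V(z)=\sum_k\chi(k/n)\,z^k
\]
be the associated de la Vall\'ee Poussin kernel. The coefficients of $(1-z)^p(n^{-1}d/d\theta)^jV$ are the $p$th differences of $(ik/n)^j\chi(k/n)$. They are $O(n^{-p})$, and only $O(n)$ of them are nonzero. Hence $V\in nS^{-\infty}$. A rotation through an angle at most $2/n$ changes $|w|$ by a bounded factor, so
\begin{equation}\label{conv}
V*f\in n\,\|f\|_{L^1}\,S^{-\infty}\qquad\text{if $f$ is supported in }|\theta|\le2/n.
\end{equation}
The convolution is normalized so that $(V*f)_k=f_k$ for $|k|\le n$.

For $0<\eta\le1$ define a smooth nonvanishing function $\omega$ by
\[
\log\omega=\big(1-\chi(n\theta/\eta)\big)\log\ph+\chi(n\theta/\eta)\,(\al+\be)\log(\eta/n).
\]
It equals $\ph$ for $|\theta|\ge2\eta/n$. Let $\gamma=\Re(\al+\be)>-1$. Since $\log\ph=(\al+\be)\log|\theta|+O(1)$ we have, with constants independent of $\eta$,
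\[
|\omega|\asymp(|\theta|+\eta/n)^\gamma,\qquad\|\ph-\omega\|_{L^1}=O\big((\eta/n)^{1+\gamma}\big).
\]
So by (\ref{conv}) the function
\[
\rho=\frac{V*(\ph-\omega)}{\omega}
\]
satisfies
\[
\rho=O\big(\eta^{1+\gamma}\,(n|\theta|+\eta)^{-\gamma}\,|w|^{-1}\big)=O(\eta+\eta^{1+\gamma}).
\]
(The term $\eta$ serves for $\gamma\ge0$ and the term $\eta^{1+\gamma}$ for $\gamma<0$.) Fix $\eta$, once and for all, so small that $|\rho|\le1/2$, and define
\[
\ell=\log\omega+\log(1+\rho).
\]
Then $e^\ell=\omega+V*(\ph-\omega)$ has the same Fourier coefficients as $\ph$ for $|k|\le n$.

To obtain (i) and (ii), write $\log\omega=\al\log(w/n)+\be\log(\bar w/n)+g_0$. Because $1-z=(w-1)/n$,
\[
g_0=\big(1-\chi(n\theta/\eta)\big)\Big(\al\log\frac{w-1}w+\be\log\frac{\bar w-1}{\bar w}\Big)
+\chi(n\theta/\eta)\Big(\al\log\frac\eta w+\be\log\frac\eta{\bar w}\Big).
\]
On the support of the first term $|w-1|\asymp|w|$, and on the support of the second $|w|\asymp1$. Hence $g_0\in S^{-1}$. It follows that $1/\omega\in n^\gamma S^\infty$, so $\rho\in S^{-\infty}$ by (\ref{conv}), and (ii) holds. Both $\log\omega-\log\ph$ and $\log(1+\rho)$ have $L^1$ norm $O(1/n)$, which gives (i).

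The same correction works for $\ph\psi$. Its Fourier coefficients with $|k|\le n$ are those of
\[
\omega\psi+V*\big((\ph-\omega)\psi\big)=\omega\psi\,(1+\rho+\varepsilon),
\]
where
\[
\varepsilon=\frac{V*\big((\ph-\omega)(\psi-1)\big)}{\omega\psi}+(\psi^{-1}-1)\,\rho.
\]
On the support of $\ph-\omega$ we have $\psi-1=O(1/R)$. So (\ref{conv}) and Lemma 2(c) show that $\varepsilon\in R^{-1}S^{-\infty}$. For large $R$ we may therefore take $\delta=\log\big(1+\varepsilon/(1+\rho)\big)$, and (iii) holds. \done

\head{IV. Comparison of the determinants}

We recall the identity of Borodin and Okounkov \cite{BO}, which for positive symbols goes back to Geronimo and Case \cite{GC}. Short proofs are in \cite{BW2}. Let $\ell$ be a smooth complex function on the circle, let $b=\exp(\ell^--\ell^+)$, and let $K$ be the product of the Hankel matrices
\[
\big(b_{n+1+i+j}\big)_{i,j\ge0}\qquad\text{and}\qquad\big((1/b)_{-n-1-i-j}\big)_{i,j\ge0}.
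\]
Then
\begin{equation}\label{BO}
D_n(e^\ell)=e^{Q(\ell)}\,\det(I-K).
\end{equation}
Multiplying $b$ by a nonzero constant does not affect $K$.

\stmt{Lemma 4} Uniformly in $n$ and $r$, provided that $R=n(1-r)$ is large enough,
\[
\left(\frac{1+r}{1-r}\right)^{\al\be}D_n(\ph/\ph_r)=D_n(\ph)+O\big(|n^{\al\be}|/R\big).
\]

\stmt{Proof} We apply (\ref{BO}) to the function $\ell$ of Lemma 3 and to $\tilde\ell=\ell+\log\psi+\delta$, marking with a tilde the objects which belong to the second. This gives
\begin{equation}\label{two}
D_n(\ph)=e^{Q(\ell)}\det(I-K),\qquad
D_n(\ph/\ph_r)=\ph_r(1)^{-n}\,e^{Q(\tilde\ell)}\det(I-\tilde K).
\end{equation}

Consider first the Fredholm determinants. The functions $\log w$ and $\log u$ are analytic in the unit disc, so up to constant factors
\[
b=w^{-\al}\,\bar w^{\be}\,e^{g^--g^+},\qquad
\tilde b=b\,u^{\al}\,\bar u^{-\be}\,e^{\delta^--\delta^+}.
\]
By Lemma 2(b) and (c), $b^{\pm1}\in S^\infty$ and $\tilde b^{\pm1}-b^{\pm1}\in R^{-1}S^\infty$. For any $f\in S^\infty$, Lemma 2(a) shows that the Hankel matrices $(f_{\pm(n+1+i+j)})$ have squared Hilbert-Schmidt norm
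\[
\sum_{k>n}(k-n)\,|f_{\pm k}|^2=O\Big(n^2\sum_{k>n}k^{-3}\Big)=O(1).
\]
Hence $K$ has trace norm $O(1)$ and $\tilde K-K$ has trace norm $O(1/R)$. The determinant is Lipschitz on bounded sets of the trace class \cite[Chap.~3]{S}, so
\begin{equation}\label{fred}
\det(I-K)=O(1),\qquad\det(I-\tilde K)=\det(I-K)+O(1/R).
\end{equation}

Now consider the exponents. By (i) we have $\ell_0=O(1/n)$ and, for all $k\ge1$,
\begin{equation}\label{coef}
\ell_k=-\al/k+O(1/n),\qquad\ell_{-k}=-\be/k+O(1/n).
\end{equation}
By (ii), $\ell$ differs by a constant from a function in $S^1$, so $\ell_k=O(n/k^2)$ for $|k|\ge n$. Using the first estimate for $|k|\le n$ and the second for $|k|>n$, we find that $k\ell_k=O(1)$ and
\begin{equation}\label{size}
Q(\ell)=\al\be\log n+O(1).
\end{equation}

The coefficients of $\log\psi$ are, with $k\ge1$,
\[
(\log\psi)_0=(\al+\be)\log(1-r),\qquad(\log\psi)_k=\al r^k/k,\qquad(\log\psi)_{-k}=\be r^k/k.
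\]
By (iii), both $n\delta$ and $d\delta/d\theta$ have $L^1$ norm $O(1/R)$, so $n\delta_0$ and $k\delta_k$ are $O(1/R)$. Also $\sum|\delta_k|=O(1/R)$ by Lemma 2(b). Since $k\ell_k$ and $k(\log\psi)_k$ are bounded, the terms of $Q(\tilde\ell)$ which involve $\delta$ contribute $O(1/R)$ in all. Therefore
\[
Q(\tilde\ell)-Q(\ell)-n(\log\psi)_0
=\sum_{k=1}^\infty\Big(\be r^k\ell_k+\al r^k\ell_{-k}+\al\be\,\frac{r^{2k}}k\Big)+O(1/R).
\]
Substituting (\ref{coef}) and using $n^{-1}\sum r^k\le1/R$, we see that the right side equals
\[
\al\be\sum_{k=1}^\infty\frac{r^{2k}-2r^k}{k}+O(1/R)=\al\be\log\frac{1-r}{1+r}+O(1/R).
\]
As $e^{(\log\psi)_0}=\ph_r(1)$, the second formula in (\ref{two}) becomes
\[
\left(\frac{1+r}{1-r}\right)^{\al\be}D_n(\ph/\ph_r)=e^{Q(\ell)+O(1/R)}\det(I-\tilde K).
\]
The lemma follows from this, the first formula in (\ref{two}), and the estimates (\ref{fred}) and (\ref{size}). \done

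We can now prove the theorem. Fix a large $R$, take $r=1-R/n$, and divide the formula of Lemma 4 by $n^{\al\be}$:
\[
\left(\frac{1+r}{R}\right)^{\al\be}D_n(\ph/\ph_r)=n^{-\al\be}D_n(\ph)+O(1/R).
\]
Let $n\to\infty$. By Lemma 1 and (\ref{pure}),
\[
(2/R)^{\al\be}\,\dett W_R(\sigma)/G_2(\sigma)^R=C(\al,\be)+O(1/R),
\]
which is the first assertion. The right side of (\ref{main}) is just $D_n(\ph)$, because $\dett T_n(\ph)=D_n(\ph)\,e^{-n(\ph_0-1)}$ and $(\log\ph)_0=0$. So if $C(\al,\be)\ne0$ and $R\sim2n$, both sides of (\ref{main}) are asymptotic to $C(\al,\be)\,n^{\al\be}$. The condition $|\Re(\al\pm\be)|<1$ implies that $\Re\al$ and $\Re\be$ exceed $-1$, and hence that $C(\al,\be)\neq0$. This completes the proof.

For the corollary, when $\al=\be$ we have $\sigma-1\in L^1$, so $W_R(\sigma)-I$ is trace class with trace $(R/2\pi)\int(\sigma-1)\,d\xi$. Since $(1/2\pi)\int\log\sigma\,d\xi=-\al$, it follows that
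\[
\det W_R(\sigma)=e^{-R\al}\,\dett W_R(\sigma)/G_2(\sigma)^R,
\]
and (\ref{main}) applies.

\end{document}
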